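\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=blue]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\X{\mathcal{X}}
\newcommand\F{\mathcal{F}}
\newcommand\D{\mathcal{D}}
\newcommand\HH{\mathcal{H}}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Repulsive logarithmic interaction]{Aggregation--Diffusion with Repulsive\\ Logarithmic Interaction:\\ a Short Proof of Self-Similar Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K55; Secondary 35B40, 35C06}
\keywords{logarithmic interaction, self-similar profile, free energy, rate of convergence}

\begin{document}

\begin{abstract}
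Karch and Soga proved that nonnegative solutions of
$$
u_t=\Delta u+\nabla\cdot(u\,\nabla K*u),\qquad K(x)=-\log|x|,
\qquad x\in\R^d,\quad d\ge2,
$$
with finite second moment approach, in every $L^p$-norm, the unique self-similar solution of the same mass. We give a short, self-contained proof. One inequality between the free energy and its dissipation, derived from the Poincar\'e inequality on a ball, yields the existence of the profile, the convergence, and the uniqueness. No compactness argument, invariance principle, or logarithmic Sobolev inequality is invoked. The proof also gives an algebraic rate, with constants depending only on the dimension and the mass.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Diffusion with logarithmic repulsion}
This note concerns the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
u_t=\Delta u+\nabla\cdot(u\,\nabla K*u),&\quad x\in\R^d,\ t>0,\\
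u(x,0)=u_0(x)\ge0,&\quad x\in\R^d,
\end{cases}
\end{equation}
where $d\ge2$ and $K(x)=-\log|x|$. The unknown is the density of diffusing particles which repel one another with a force inversely proportional to their distance. Both the equation and the mass $M=\int u$ are preserved by the scaling
\begin{equation}\label{eq:scaling}
u_\lambda(x,t)=\lambda^du(\lambda x,\lambda^2t),\qquad\lambda>0.
\end{equation}
Diffusion and repulsion therefore remain of the same order as $t\to\infty$.

\subsection{Earlier work on large-time behavior}
We recall the results and methods closest to ours.

\subsubsection{Drift-diffusion in the plane}
For $d=2$, problem \eqref{eq:main} is the one-species Nernst--Planck, or Debye--H\"uckel, system. Entropy methods for systems of this type were developed in \cite{AMT,BD}. Li \cite{Li} obtains sharp rates in the plane for data in a weighted $L^2$-space. Section~2.5 of that paper also proves the decay of the free energy by comparing the solution with a time-dependent Gibbs state. That argument uses a logarithmic Sobolev inequality and a minimizer constructed beforehand by weak compactness.

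\subsubsection{Mean-field Langevin dynamics}
Comparison with a time-dependent Gibbs state is the method of Nitanda, Wu and Suzuki \cite{NWS} and of Chizat \cite{Ch}. They consider regular convex energies, and prove exponential convergence under the assumption that the Gibbs states satisfy a uniform logarithmic Sobolev inequality.

\subsubsection{Logarithmic kernel in every dimension}
In self-similar variables, \eqref{eq:main} describes a log gas with quadratic confinement, whose stationary state is known as the thermal equilibrium measure; see \cite{RS}. Karch and Soga \cite[Theorem~2.5]{KS} proved convergence to the self-similar solution for all $d\ge2$, all masses, and all bounded data with finite second moment. They establish the compactness of the rescaled orbit in a weighted space, apply the LaSalle principle, and then classify the stationary solutions. Their paper also contains results on Gaussian asymptotics for other kernels, which we do not consider.

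\subsubsection{Summary of the present approach}
We replace those three steps by one inequality. If $\F$ is the free energy in self-similar variables and $\D$ is its dissipation, then
\begin{equation}\label{eq:key}
\F[f]-\F[g]+\frac1{8M}\|f-g\|_1^2\le C_0\,\D[f]
\end{equation}
for any two densities $f,g$ of mass $M$ obeying the natural \textit{a priori} bounds. No stationary solution appears in \eqref{eq:key}. It is used as follows.
\begin{itemize}
\item Densities whose dissipation tends to zero form a Cauchy sequence. Its limit is the profile.
\item The free energy of every solution converges exponentially in the rescaled time, and it controls the distance to that profile.
\item A profile which attracts all solutions is unique.
\end{itemize}

\section{The result and comments on its proof}

Let $Y=L^1(\R^d)\cap L^{2d}(\R^d)$. By a solution of \eqref{eq:main} we mean a distributional solution which is continuous in time with values in $Y$. We check in Sections~\ref{sec:prelim} and~\ref{sec:decay} that each nonnegative $u_0\in Y$ generates exactly one solution, and that it is global and nonnegative. A function $t^{-d/2}\Phi(x/\sqrt t)$, with $\Phi\in Y$, satisfies the equation for $t>0$ if and only if
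\begin{equation}\label{eq:profile}
\Delta\Phi+\frac12\nabla\cdot(\xi\Phi)+\nabla\cdot(\Phi\,\nabla K*\Phi)=0
\end{equation}
in the sense of distributions. We write $\mu_2(t)=\int|x|^2u(x,t)\d x$.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $M>0$. Equation \eqref{eq:profile} has exactly one nonnegative solution $\Phi_M\in Y$ with mass $M$ and finite second moment. This solution is bounded and continuous. Set
\[
U_M(x,t)=t^{-\frac d2}\Phi_M\Big(\frac x{\sqrt t}\Big).
\]
There are $C,\gamma>0$, depending only on $d$ and $M$, with the following property. If $u_0\in Y$ is nonnegative, has mass $M$, and $\mu_2(0)<\infty$, then the solution of \eqref{eq:main} satisfies
\begin{equation}\label{eq:rate}
t^{\frac d2\left(1-\frac1p\right)}\|u(t)-U_M(t)\|_p\le C\Big(\frac{\mu_2(0)}t\Big)^\gamma
\end{equation}
for all $p\in[1,\infty]$ and $t\ge\mu_2(0)$.
\end{theorem}

\begin{rem}
Theorem~\ref{thm:main} contains \cite[Theorem~2.5]{KS}, which asserts that the left-hand side of \eqref{eq:rate} tends to zero when $u_0\in L^1\cap L^\infty$. The solutions there are mild solutions in $C([0,T];L^1\cap L^r)$ with $r>d$. They are bounded by the Duhamel formula, hence continuous in $Y$. Our uniqueness class contains that of \cite[Theorem~6.11]{KS}, where the profile is also required to lie in every $L^p$ with $p<\infty$. We do not try to optimize $\gamma$.
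\end{rem}

\begin{rem}
The self-similar variables, the free energy, the moment identity, and the use of the sign of the logarithmic energy are as in \cite{KS}. The decay estimate follows Nash \cite{Na}. Identity \eqref{eq:sandwich} is the comparison used in \cite{NWS,Ch,Li}. Our contribution is to close this comparison by elementary means, and in a form which produces the profile. Since the densities are bounded, their entropy relative to the Gibbs state is controlled by a weighted $L^2$-distance between square roots. One integration by parts then reduces the estimate of this distance to a ball. The first device is familiar in statistics, see e.g.\ \cite{BM}, and the second is a version of the Lyapunov-function argument of \cite{BBCG}.

Apart from linear heat theory, we use the Nash inequality and the Poincar\'e inequality on a ball. In contrast with \cite{KS}, we need no gradient decay, no uniform integrability of second moments, no continuity of the semiflow or of the free energy, and no regularity or positivity theory for weak stationary solutions.
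\end{rem}

Below, $C$ denotes positive constants depending only on $d$ and $M$. Integrals without a specified domain are taken over $\R^d$. The norm of $C^{1/4}$ is the supremum norm plus the H\"older seminorm of order $1/4$.

\section{Basic properties of solutions}\label{sec:prelim}

The function $|\nabla K(x)|=|x|^{-1}$ belongs to $L^{2d/(2d-1)}$ on the unit ball and is bounded outside it. Hence
\begin{equation}\label{eq:drift}
\|\nabla K*f\|_\infty\le\big\||x|^{-1}*|f|\big\|_\infty\le C\|f\|_Y .
\end{equation}
We write the equation as
\[
u_t=\nabla\cdot j,\qquad j=\nabla u+ub,\qquad b=\nabla K*u .
\]
By \eqref{eq:drift}, $b$ is continuous in time with values in $L^\infty$, and $ub$ with values in $Y\subset L^2$. The $L^2$-theory of the linear heat equation therefore gives three facts. First, \eqref{eq:main} is equivalent to the Duhamel formula
\begin{equation}\label{eq:duhamel}
u(t)=e^{(t-t_0)\Delta}u(t_0)+\int_{t_0}^t\nabla\cdot e^{(t-\tau)\Delta}(ub)(\tau)\d\tau,\qquad 0\le t_0<t.
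\end{equation}
Second, $u$ is locally square integrable in time with values in $H^1$. Third, the chain rule
\begin{equation}\label{eq:chain}
\frac{d}{dt}\int\beta(u)\d x=-\int\nabla\beta'(u)\cdot j\d x
\end{equation}
holds, in time-integrated form, whenever $\beta(0)=\beta'(0)=0$ and $\beta'$ is Lipschitz on the range of $u$. We also use the heat kernel bound
\begin{equation}\label{eq:smoothing}
\|\nabla e^{\tau\Delta}v\|_{C^{1/4}}\le C\tau^{-7/8}\|v\|_{2d},\qquad0<\tau\le1,
\end{equation}
which follows by interpolation from $\|\nabla^ke^{\tau\Delta}v\|_\infty\le C\tau^{-\frac k2-\frac14}\|v\|_{2d}$, $k=1,2$.

\begin{prop}\label{prop:basic}
For $0\le u_0\in Y$, problem \eqref{eq:main} has a unique solution on a time interval determined by $\|u_0\|_Y$. As long as it exists, the solution is nonnegative, has constant mass $M$, and is bounded locally uniformly in $t>0$. If $\mu_2(0)<\infty$, then
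\begin{equation}\label{eq:moment}
\mu_2(t)=\mu_2(0)+at,\qquad a:=2dM+M^2.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:drift} and $\|\nabla e^{\tau\Delta}v\|_Y\le C\tau^{-1/2}\|v\|_Y$, the bilinear term in \eqref{eq:duhamel} has norm at most $C\sqrt T$ on $C([0,T];Y)$. The contraction principle gives existence and uniqueness. Integrating \eqref{eq:duhamel} in $x$ gives the conservation of mass, and inserting \eqref{eq:smoothing} in it gives the boundedness. For $v=\min\{u,0\}$, formula \eqref{eq:chain} yields
\[
\frac12\frac d{dt}\|v\|_2^2=-\|\nabla v\|_2^2-\int v\nabla v\cdot b\d x\le\frac14\|b\|_\infty^2\|v\|_2^2,
\]
so $v=0$.

Finally, let $\varphi=|x|^2\chi(x/R)$, where $\chi\in C_c^\infty$ is radially nonincreasing and equals $1$ near the origin. Since $\nabla K$ is odd,
\begin{align*}
\frac d{dt}\int\varphi u\d x&=\int u\Delta\varphi\d x\\
&\quad+\frac12\iint\frac{(\nabla\varphi(x)-\nabla\varphi(y))\cdot(x-y)}{|x-y|^2}\,u(x)u(y)\d x\d y .
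\end{align*}
The Hessian of $\varphi$ is bounded independently of $R$. Integrate in time and let $R\to\infty$. Monotone convergence on the left and dominated convergence on the right give \eqref{eq:moment}.
\end{proof}

\section{Decay and H\"older continuity of solutions}\label{sec:decay}

The following is the only \textit{a priori} estimate needed besides \eqref{eq:moment}. By scaling, it is enough to state it at time one.

\begin{prop}\label{prop:holder}
Every nonnegative solution of mass $M$ is global and satisfies $\|u(1)\|_{C^{1/4}}\le C$.
\end{prop}

\begin{proof}
\textit{Step 1. $L^{2d}$-decay.}
For $d\ge2$ the kernel $K$ is superharmonic, so $\nabla\cdot b\le0$ in the sense of distributions. As $b$ is bounded, $\int b\cdot\nabla\varphi\ge0$ for all nonnegative $\varphi\in W^{1,1}$, in particular for $\varphi=u^{2d}$. Hence, by \eqref{eq:chain}, the function $y=\int u^{2d}$ satisfies, for $t>0$,
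\[
y'=-\frac{2(2d-1)}d\|\nabla u^d\|_2^2-(2d-1)\int b\cdot\nabla u^{2d}\d x\le-\|\nabla u^d\|_2^2 .
\]
Thus $\|u(t)\|_Y$ does not increase, and the solution is global. Apply the Nash inequality $\|v\|_2^{2+4/d}\le C\|\nabla v\|_2^2\|v\|_1^{4/d}$ to $v=u^d$. Since $\|v\|_1\le M^{\frac d{2d-1}}y^{\frac{d-1}{2d-1}}$ by the H\"older inequality, we get
\[
y'\le-C^{-1}y^{1+\frac2{d(2d-1)}},\qquad\text{and so}\qquad y(t)\le Ct^{-\frac{d(2d-1)}2}.
\]

\medskip\noindent
\textit{Step 2. Smoothing.}
By Step 1 and \eqref{eq:drift}, $\|ub\|_{2d}\le C$ for times in $[\frac12,1]$. Formulas \eqref{eq:duhamel} and \eqref{eq:smoothing}, with $t_0=\frac12$, now give
\[
\|u(1)\|_{C^{1/4}}\le CM+C\int_{1/2}^1(1-\tau)^{-7/8}\d\tau\le C.\qedhere
\]
\end{proof}

\section{Free energy and self-similar asymptotics}

\subsection{Rescaled solutions}
Let $u$ be as in Theorem~\ref{thm:main}, and put
\[
W(\xi,s)=t^{\frac d2}u(\sqrt t\,\xi,t),\qquad s=\log t,\qquad s_0=\log\mu_2(0).
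\]
In the notation \eqref{eq:scaling}, $W(s)=u_{\sqrt t}(1)$. By Proposition~\ref{prop:holder} and \eqref{eq:moment}, there is $A=A(d,M)$ such that, for all $s\ge s_0$, the function $W(s)$ belongs to
\[
\X=\Big\{f\ge0:\ \int f\d\xi=M,\quad\int|\xi|^2f\d\xi\le A,\quad\|f\|_{C^{1/4}}\le A\Big\}.
\]
If $f,g\in\X$ and $|f-g|=m$ at some point, then $|f-g|\ge m/2$ on a ball of radius $(m/4A)^4$. Thus $m^{4d+1}\le C\|f-g\|_1$. Since also $\|f-g\|_1\le2M$,
\begin{equation}\label{eq:interp}
\|f-g\|_p\le C\|f-g\|_1^{\frac1{4d+1}}\qquad\text{for } f,g\in\X,\ p\in[1,\infty].
\end{equation}
By \eqref{eq:interp} and the Fatou lemma, $\X$ is complete for the $L^1$-distance.

\subsection{Free energy and its dissipation}
Write $Q(h)=\int h\,(K*h)$. For $f\in\X$, define $V_f=\frac14|\xi|^2+K*f$ and
\begin{align*}
\F[f]&=\int f\log f\d\xi+\frac14\int|\xi|^2f\d\xi+\frac12Q(f),\\
\D[f]&=\int\big|2\nabla\sqrt f+\sqrt f\,\nabla V_f\big|^2\d\xi,
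\end{align*}
with $\D[f]=\infty$ unless $\sqrt f\in H^1$. From $|K(x)|\le|x|+|x|^{-1}$ and \eqref{eq:drift} we get $|K|*f\le C(1+|\xi|)$. Considering separately the set where $f\ge e^{-|\xi|^2}$ and its complement, we get $f|\log f|\le C(1+|\xi|^2)f+Ce^{-|\xi|^2/2}$. So the integrals in $\F$ converge absolutely and, for all $f\in\X$,
\begin{equation}\label{eq:bounds}
|\F[f]|\le C,\qquad\Big|V_f-\frac{|\xi|^2}4\Big|\le C(1+|\xi|),\qquad\Big|\nabla V_f-\frac\xi2\Big|\le C.
\end{equation}

The next identity is well known. We verify it in our class of solutions.

\begin{lemma}\label{lem:diss}
On $[s_0,\infty)$, the function $\F[W(s)]$ is locally absolutely continuous, and $\frac d{ds}\F[W(s)]=-\D[W(s)]$ almost everywhere.
\end{lemma}

\begin{proof}
We work in the original variables, with $\mu_2(0)\le t_1<t_2$. Quotients by $u$ are set to zero where $u=0$. By the conservation of mass, \eqref{eq:chain} applies to $\beta_\varepsilon(z)=\int_0^z\log(\zeta+\varepsilon)\d\zeta$, and gives
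\begin{align*}
\Big[\int\beta_\varepsilon(u)\d x\Big]_{t_1}^{t_2}
&=-\int_{t_1}^{t_2}\!\!\int\frac{\nabla u\cdot j}{u+\varepsilon}\d x\d t\\
&\le\frac12\int_{t_1}^{t_2}\!\!\int\Big(u|b|^2-\frac{|\nabla u|^2}{u+\varepsilon}\Big)\d x\d t .
\end{align*}
As $\varepsilon\downarrow0$, $\beta_\varepsilon(u)$ decreases to the integrable function $u\log u-u$. The inequality shows that $\sqrt u\in L^2(t_1,t_2;H^1)$. Dominated convergence in the equality then gives $\frac d{dt}\int u\log u=-\int\nabla u\cdot j/u$.

Since $j/\sqrt u$ is square integrable in space and time, $(1+|x|)j$ is integrable by \eqref{eq:moment}. After a cut-off, we may therefore test $u_t=\nabla\cdot j$ with any $\varphi(x)$ such that $|\nabla\varphi|$ grows at most linearly. The choice $\varphi=|x|^2$ gives $\int x\cdot j=-a/2$. The choice $\varphi=K*(u(t_1)+u(t_2))$ gives
\[
Q(u(t_2))-Q(u(t_1))=-\int_{t_1}^{t_2}\!\!\int j\cdot\big(b(t_1)+b(t_2)\big)\d x\d t .
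\]
As $b$ is continuous in $L^\infty$, the function $Q(u)$ is absolutely continuous, with derivative $-2\int j\cdot b$. Finally, a change of variables shows that
\[
\F[W(\log t)]=\int u\log u\d x+\frac12Q(u)+\frac{\mu_2(t)}{4t}+\frac a4\log t .
\]
The derivative of this expression in $t$ is
\[
-\int\frac{|j|^2}u\d x+\frac a{2t}-\frac{\mu_2(t)}{4t^2}
=-\int\frac1u\Big|j+\frac{xu}{2t}\Big|^2\d x=-\frac1t\D[W(\log t)].\qedhere
\]
\end{proof}

\subsection{The stability inequality}
We prove \eqref{eq:key} with the help of two lemmas. The first is classical; its proof by superposition of Gaussians goes back to Schoenberg \cite{Sch}.

\begin{lemma}\label{lem:sign}
If $f,g\in\X$, then $Q(g-f)\ge0$.
\end{lemma}

\begin{proof}
Let $h=g-f$. In the Frullani formula
\[
-\log|x|=\int_0^\infty\big(e^{-\sigma|x|^2}-e^{-\sigma}\big)\frac{\mathrm d\sigma}{2\sigma},
\]
the sign of the integrand does not depend on $\sigma$. Since $\int|h|\,(|K|*|h|)<\infty$, the Fubini theorem applies. The term $e^{-\sigma}$ drops out because $\int h=0$. Writing $e^{-\sigma|x|^2}=G_\sigma*G_\sigma$ with a centered Gaussian $G_\sigma$, we find
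\[
Q(h)=\int_0^\infty\|G_\sigma*h\|_2^2\,\frac{\mathrm d\sigma}{2\sigma}\ge0.\qedhere
\]
\end{proof}

The second lemma says that a density with small dissipation is close to a multiple of its own Gibbs state $e^{-V_f}$.

\begin{lemma}\label{lem:gibbs}
Let $f\in\X$ and $\D[f]<\infty$. There is a number $c\ge C^{-1}$ such that $\Gamma=c^2e^{-V_f}$ satisfies
\[
\int(1+|\xi|^2)\big(\sqrt f-\sqrt\Gamma\big)^2\d\xi\le C\,\D[f].
\]
\end{lemma}

\begin{proof}
Write $V=V_f$ and $h=\sqrt f-ce^{-V/2}$, with $c$ to be chosen. By \eqref{eq:bounds}, $h\in H^1$ and $\xi h\in L^2$. The vector field
\[
Z=2\nabla h+h\nabla V=2e^{-V/2}\nabla\big(he^{V/2}\big)
\]
does not depend on $c$, so $\|Z\|_2^2=\D[f]$. Integrating by parts,
\[
\int(\xi\cdot\nabla V-d)h^2\d\xi=\int Z\cdot\xi h\d\xi\le\D[f]+\frac14\int|\xi|^2h^2\d\xi .
\]
By \eqref{eq:bounds}, $\xi\cdot\nabla V\ge\frac12|\xi|^2-C|\xi|$. Hence there is a ball $B=\{|\xi|<R\}$, with $R=R(d,M)\ge\sqrt{2A/M}$, such that
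\[
\frac18\int(1+|\xi|^2)h^2\d\xi\le\D[f]+C\int_Bh^2\d\xi .
\]
Let $c$ be the average of $\sqrt fe^{V/2}$ over $B$, so that $he^{V/2}$ has mean zero there. Since $|V|\le C$ on $B$, the Poincar\'e inequality gives
\[
\int_Bh^2\d\xi\le C\int_B\big|\nabla(he^{V/2})\big|^2\d\xi\le C\,\D[f].
\]
Finally, $\int_Bf\ge M-A/R^2\ge M/2$ and $\sqrt f\ge f/\sqrt A$, so $c\ge C^{-1}$.
\end{proof}

\begin{prop}[Stability inequality]\label{prop:key}
There is $C_0=C_0(d,M)>0$ such that \eqref{eq:key} holds for all $f,g\in\X$.
\end{prop}

\begin{proof}
We may assume that $\D[f]<\infty$. Take $\Gamma$ from Lemma~\ref{lem:gibbs} and set
\[
\HH[g]=\int\Big(g\log\frac g\Gamma-g+\Gamma\Big)\d\xi,\qquad g\in\X .
\]
Since $\log\Gamma=2\log c-V_f$ and the mass is fixed, $\F[g]-\HH[g]$ equals $\frac12Q(g-f)$ plus a term independent of $g$. By Lemma~\ref{lem:sign},
\begin{equation}\label{eq:sandwich}
\F[f]-\F[g]+\HH[g]=\HH[f]-\tfrac12Q(g-f)\le\HH[f].
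\end{equation}
Next, for $z\ge0$,
\begin{equation}\label{eq:elem}
(z-1)^2\le z^2\log z^2-z^2+1\le C(1+\log_+z)(z-1)^2 .
\end{equation}
The lower bound amounts to $z\log z\ge z-1$. For the upper bound, note that the quotient of the middle term by $(z-1)^2$ extends continuously to $[0,\infty)$ and behaves like $2\log z$ at infinity.

The lower bound, with $z=\sqrt{g/\Gamma}$, gives $\|\sqrt g-\sqrt\Gamma\|_2^2\le\HH[g]$, and likewise for $f$. By the Cauchy--Schwarz and triangle inequalities,
\begin{equation}\label{eq:distance}
\frac1{8M}\|f-g\|_1^2\le\frac12\big\|\sqrt f-\sqrt g\big\|_2^2\le\HH[f]+\HH[g].
\end{equation}
By \eqref{eq:sandwich} and \eqref{eq:distance}, the left-hand side of \eqref{eq:key} is at most $2\HH[f]$. Now $f\le A$, $c\ge C^{-1}$ and \eqref{eq:bounds} imply $\log_+(f/\Gamma)\le C(1+|\xi|^2)$. The upper bound in \eqref{eq:elem} and Lemma~\ref{lem:gibbs} therefore yield
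\[
\HH[f]\le C\int(1+|\xi|^2)\big(\sqrt f-\sqrt\Gamma\big)^2\d\xi\le C\,\D[f].\qedhere
\]
\end{proof}

\subsection{The profile and the large-time behavior}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\F_*=\inf_\X\F$, which is finite by \eqref{eq:bounds}.

\medskip\noindent
\textit{Step 1. Existence of the profile.}
Take one solution of mass $M$, say with Gaussian initial datum. By Lemma~\ref{lem:diss} and \eqref{eq:bounds}, $\D[W(s)]$ is integrable on $[s_0,\infty)$. Hence there are $f_n\in\X$ with $\D[f_n]\to0$. Adding \eqref{eq:key} for the pairs $(f_n,f_m)$ and $(f_m,f_n)$ gives
\[
\|f_n-f_m\|_1^2\le4MC_0\big(\D[f_n]+\D[f_m]\big).
\]
So $f_n$ converges to some $\Phi_M\in\X$, in every $L^p$ by \eqref{eq:interp}. By \eqref{eq:drift}, $\nabla K*f_n\to\nabla K*\Phi_M$ uniformly. Since
\[
\|\nabla f_n+f_n\nabla V_{f_n}\|_1^2\le M\,\D[f_n]\to0,
\]
we obtain $\nabla\Phi_M+\Phi_M\nabla V_{\Phi_M}=0$ in the sense of distributions. The divergence of this identity is \eqref{eq:profile}. Moreover, put $f=f_n$ in \eqref{eq:key}, use $\F[f_n]\ge\F_*$, and let $n\to\infty$. This gives
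\begin{equation}\label{eq:coercive}
\|g-\Phi_M\|_1^2\le8M\big(\F[g]-\F_*\big)\qquad\text{for all }g\in\X .
\end{equation}

\medskip\noindent
\textit{Step 2. Convergence.}
Let $u$ now be any solution as in the theorem. Dropping the $L^1$-term in \eqref{eq:key} and taking the supremum over $g$, we get $\F[f]-\F_*\le C_0\D[f]$ on $\X$. By Lemma~\ref{lem:diss}, the Gr\"onwall inequality and \eqref{eq:bounds},
\[
\F[W(s)]-\F_*\le Ce^{-(s-s_0)/C_0},\qquad s\ge s_0 .
\]
Together with \eqref{eq:coercive} and \eqref{eq:interp}, this yields
\[
\|W(s)-\Phi_M\|_p\le Ce^{-\gamma(s-s_0)},\qquad\gamma=\frac1{2(4d+1)C_0},
\]
for all $p\in[1,\infty]$. In the original variables, this is \eqref{eq:rate}.

\medskip\noindent
\textit{Step 3. Uniqueness of the profile.}
Let $\Phi\in Y$ be a nonnegative solution of \eqref{eq:profile} with mass $M$ and finite second moment. Then
\[
u(x,t)=(1+t)^{-\frac d2}\Phi\Big(\frac x{\sqrt{1+t}}\Big)
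\]
solves \eqref{eq:main} with $u_0=\Phi$. For this solution, $W(\xi,\log t)=\lambda^d\Phi(\lambda\xi)$ with $\lambda=\sqrt{t/(1+t)}$, so $W(s)\to\Phi$ in $L^1$ as $s\to\infty$. By Step 2, $\Phi=\Phi_M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMT}
{\sc A.~Arnold, P.~Markowich, and G.~Toscani}, {\em On large time asymptotics for drift-diffusion-Poisson systems}, Transport Theory Statist. Phys., 29 (2000), pp.~571--581.

\bibitem{BBCG}
{\sc D.~Bakry, F.~Barthe, P.~Cattiaux, and A.~Guillin}, {\em A simple proof of the Poincar\'e inequality for a large class of probability measures including the log-concave case}, Electron. Commun. Probab., 13 (2008), pp.~60--66.

\bibitem{BD}
{\sc P.~Biler and J.~Dolbeault}, {\em Long time behavior of solutions to Nernst--Planck and Debye--H\"uckel drift-diffusion systems}, Ann. Henri Poincar\'e, 1 (2000), pp.~461--472.

\bibitem{BM}
{\sc L.~Birg\'e and P.~Massart}, {\em Minimum contrast estimators on sieves: exponential bounds and rates of convergence}, Bernoulli, 4 (1998), pp.~329--375.

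\bibitem{Ch}
{\sc L.~Chizat}, {\em Mean-field Langevin dynamics: exponential convergence and annealing}, Trans. Mach. Learn. Res. (2022), arXiv:2202.01009.

\bibitem{KS}
{\sc G.~Karch and Y.~Soga}, {\em Aggregation--diffusion equations with regular or repulsive interactions: Gaussian and self-similar asymptotics}, arXiv:2609.21456 (2026).

\bibitem{Li}
{\sc X.~Li}, {\em Sharp spectral gap and large time asymptotics for the Poisson--Nernst--Planck system with confinement}, arXiv:1910.04477, revised version.

\bibitem{Na}
{\sc J.~Nash}, {\em Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math., 80 (1958), pp.~931--954.

\bibitem{NWS}
{\sc A.~Nitanda, D.~Wu, and T.~Suzuki}, {\em Convex analysis of the mean field Langevin dynamics}, in Proceedings of AISTATS 2022, Proc. Mach. Learn. Res., 151 (2022), pp.~9741--9757.

\bibitem{RS}
{\sc M.~Rosenzweig and S.~Serfaty}, {\em Relative entropy and modulated free energy without confinement via self-similar transformation}, arXiv:2402.13977 (2024).

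\bibitem{Sch}
{\sc I.~J. Schoenberg}, {\em Metric spaces and completely monotone functions}, Ann. of Math. (2), 39 (1938), pp.~811--841.

\end{thebibliography}

\end{document}
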